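\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\bar{\rho}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short proof of Ray's lifting theorem]{A Short Proof of Ray's Lifting Theorem for Reducible Galois Representations}
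\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray proved that an odd Galois representation with values in a Borel subgroup of $\GSp_{2n}(\F_q)$ has, under explicit hypotheses, an irreducible ordinary lift to the Witt vectors of $\F_q$. We give a short proof from Galois duality and the Chebotarev density theorem. All the auxiliary primes come from a single approximation statement, and the density argument of the doubling method is replaced by the pigeonhole principle. The hypothesis $p>2n$ turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a finite field $\F_q$ of characteristic $p$ with Witt ring $W$, and a finite set of primes $S$ containing $p$. Write $G_{\Q,S}$ for the Galois group of the largest extension of $\Q$ unramified at the primes outside $S$. Serre's conjecture, now a theorem of Khare and Wintenberger, implies that odd irreducible representations $G_{\Q,S}\to\GL_2(\F_q)$ have geometric lifts. Before it was proved, Ramakrishna \cite{Ram} constructed such lifts in most cases by Galois cohomology alone, at the cost of enlarging $S$. Taylor \cite{Tay} recast his method in terms of Selmer groups, and Patrikis \cite{Pat} extended it to reductive groups.

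Hamblen and Ramakrishna \cite{HR} adapted the method to reducible two-dimensional representations, and Ray \cite{Ray} generalized their theorem to $\GSp_{2n}$. Fakhruddin, Khare and Patrikis \cite{FKP2} later lifted a much wider class of reducible representations, for large $p$ and over a possibly larger coefficient ring. Their proof passes through lifts modulo a high power of $p$ and relative Selmer groups; Nikoloski and Patrikis \cite{NP} extend it to representations given modulo a power of $p$. Luo \cite{Luo} lifts arbitrary $\GL_n$-valued representations, over ramified coefficient rings and without requiring the lift to be geometric. The purpose of this note is to give a simple proof of Ray's theorem.

Let $\GSp_{2n}$ be the similitude group of $J=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$, with similitude character $\nu$. Its Borel subgroup $B$ consists of the matrices
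\begin{equation}\label{borel}
\begin{pmatrix}C&CD\\0&\xi (C^t)^{-1}\end{pmatrix},\qquad C\text{ upper triangular},\quad D\text{ symmetric}.
\end{equation}
Let $\mathcal T$ be the diagonal torus, $U$ the group of unipotent elements of $B(\F_q)$, and $\Phi$ the set of roots. Put $\g=\mathfrak{sp}_{2n}(\F_q)$, with Borel subalgebra $\fb$ and nilradical $\fn\subset\fb$. A representation $\br:G_{\Q,S}\to B(\F_q)$ acts on $\g$ by conjugation. Composing its diagonal part with $\lambda\in\Phi\cup\{0\}$ gives a character $\sigma_\lambda$, where $\sigma_0=1$. Let $\chi$ be the $p$-adic cyclotomic character and $\bar\chi$ its reduction.

Choose any lift $\kappa:G_{\Q,S}\to W^\times$ of $\nu\circ\br$. All lifts of $\br$ and of its restrictions are required to have similitude character $\kappa$. Two lifts are \emph{strictly equivalent} if they are conjugate by an element of $\GSp_{2n}$ that reduces to the identity. Choose also any lift $\delta:G_p\to\mathcal T(W)$ of the diagonal part of $\br|_{G_p}$ with $\nu\circ\delta=\kappa$. A lift of $\br|_{G_p}$ is \emph{triangular} if it has values in $B$ and its diagonal part agrees with $\delta$ on inertia. It is \emph{ordinary of weight $\delta$} if it is strictly equivalent to a triangular lift. This is the ordinary condition of \cite[\S4.1]{Pat}.

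\begin{Th}\label{main}
Suppose that $\br:G_{\Q,S}\to B(\F_q)$ has the following properties.
\begin{enumerate}
\item\label{odd} It is odd: the subspace of $\g$ fixed by complex conjugation has dimension $\dim\fn$.
\item\label{big} Its image contains $U$.
\item\label{distinct} For $\lambda,\lambda'\in\Phi\cup\{0\}$, the character $\sigma_\lambda$ is not $\Gal(\F_q/\F_p)$-conjugate to $\bar\chi\sigma_{\lambda'}$, and it is conjugate to $\sigma_{\lambda'}$ only if $\lambda=\lambda'$.
\item\label{span} For $\lambda\in\Phi$, the values of $\sigma_\lambda$ span $\F_q$ over $\F_p$.
\item\label{local} Every $v\in S\setminus\{p\}$ carries a liftable deformation condition whose tangent space has dimension $h^0(G_v,\g)$.
\item\label{reg} $H^0(G_p,\g/\fb)=H^0(G_p,(\g/\fb)(\bar\chi))=0$.
\end{enumerate}
Then there are a finite set of primes $X$ disjoint from $S$ and an absolutely irreducible lift
\[\rho:G_{\Q,S\cup X}\longrightarrow\GSp_{2n}(W)\]
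of $\br$, with $\nu\circ\rho=\kappa$, which is ordinary of weight $\delta$ at $p$ and satisfies the given deformation condition at every $v\in S\setminus\{p\}$.
\end{Th}

This contains \cite[Theorem 1.1]{Ray}, where it is also assumed that $p>2n$ and that $\kappa=\kappa_0\chi^k$, with $\kappa_0$ the Teichm\"uller lift and $k$ a positive multiple of $p(p-1)$. For such $\kappa$, take the first $n$ entries of $\delta$ to be Teichm\"uller lifts times $\chi^{a_1},\dots,\chi^{a_n}$, where $a_1>\dots>a_n>k/2$ are multiples of $p-1$. An open subgroup of inertia at $p$ then acts along the flag of $\rho|_{G_p}$ by strictly decreasing powers of $\chi$. Such a representation is potentially semistable \cite{PR}, so $\rho$ is geometric.

As in \cite{HR}, we first construct a good lift modulo $p^2$ and then shrink a Selmer group. The savings come at three points.

First, one statement produces all the auxiliary primes. Proposition \ref{oneprime} says that any finite collection of local classes comes from a global class ramified at just one more prime, whose Frobenius can be prescribed to the extent that we need. Its short proof replaces the comparison of splitting fields carried out in \cite[\S\S4, 6, 7]{Ray}.

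Second, the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}, as used in \cite{HR,Ray,FKP1,FKP2}, fixes a class for every prime in a Chebotarev set and then searches for a compatible pair. The search needs a further family of dual classes, a reciprocity computation, linear disjointness of the associated fields, and a limiting argument with densities. We keep the idea of using two primes, but choose each class after the earlier primes are known. Its values at those primes can then simply be prescribed, and none of these four ingredients is needed. The pattern of building a sequence and combining two terms found by the pigeonhole principle is due to Shafarevich; see \cite[proof of Theorem 13]{SW} and also \cite{Neu}.

Third, the same proposition shrinks the Selmer group directly, so that no prime has to be matched with a dual Selmer class.

The remaining ingredients are adapted from earlier work, and are proved here. Section \ref{strategy} is the argument of Ramakrishna and Taylor. Lemmas \ref{socle} and \ref{vanish} have counterparts in \cite[\S4]{Ray}. Trivial primes, and the extra cocycles that conjugation provides at them, come from \cite{HR} and \cite[\S3]{FKP1}. Inertia values that generate a module are used to prove independence in \cite{Ray} and \cite{FKP2}.

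\section{Notation}\label{notation}

\begin{itemize}
\item Homomorphisms and cochains are continuous, dimensions are over $\F_q$, and $h^i=\dim H^i$. For a prime $v$, $G_v\subset G_\Q$ is a decomposition group and $H^1_{nr}$ is the group of unramified classes. Sums and products over $v$ run over the finite primes; as $p$ is odd, $H^1$ and $H^2$ vanish at the real place.

\item A \emph{module} is a finite $\F_p[G_\Q]$-module. In particular, a submodule of $\g$ is not assumed to be an $\F_q$-subspace.

\item Let $V=\F_q^{2n}$. The map $F\mapsto JF$ identifies $\g$ with the symmetric matrices. Hence $\g x=V$ for every $x\ne0$, and this remains true over any extension of $\F_q$.

\item Let $e$ be the $(n+1)$-st standard basis vector and $e_{i,j}$ the matrix units, over $W$ or over $\F_q$. Put
\[N=e_{n+1,1},\qquad H=e_{n+1,n+1}-e_{1,1}+e_{n+1,1},\qquad \fs=\F_q\,e_{1,n+1}.\]
Thus $\fs$ is the highest root space, $He=e$, and
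\begin{equation}\label{traces}
\tr(Ne_{1,n+1})=\tr(He_{1,n+1})=1,\qquad\tr(H^2)=2.
\end{equation}

\item The pairing $(F,F')=\operatorname{Tr}_{\F_q/\F_p}\tr(FF')$ on $\g$ is perfect and invariant. After a choice of $\mu_p\simeq\F_p(\bar\chi)$, it identifies the Tate dual $\g^*$ with $\g(\bar\chi)$. We write $\langle\ ,\ \rangle_v$ for the resulting $\F_p$-valued local Tate pairing.

\item Let $K=\Q(\br,\mu_p)$ and $\Gamma=\Gal(K/\Q)$. A homomorphism from $G_K$ to a module is \emph{equivariant} if it is so for the conjugation action of $G_\Q$. It then sends subgroups that are normal in $G_\Q$ to submodules. Examples are the restrictions of classes in $H^1(G_\Q,\g)$ and $H^1(G_\Q,\g^*)$, and the map $\eta:G_K\to\F_p$ given by $\chi\equiv1+p\eta \pmod{p^2}$.

\item For $m\ge1$, the obstruction to extending a lift modulo $p^m$ to one modulo $p^{m+1}$ lies in $H^2(-,\g)$. If $r$ is one extension, the others are its \emph{twists} $(1+p^mh)r$ by $\g$-valued $1$-cocycles $h$. Twisting commutes with conjugation by matrices that reduce to the identity, and twisting by a coboundary is such a conjugation.

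\item Square roots of elements of $1+pW$ are taken in $1+pW$. If $r$ is a lift of $\br$ modulo $p^2$, then $r|_{G_K}=\kappa^{1/2}(1+pR)$ for an equivariant homomorphism $R:G_K\to\g$, the \emph{logarithm} of $r$. Twisting $r$ by $h$ adds $h|_{G_K}$ to $R$.
\end{itemize}

\section{The Lifting Strategy}\label{strategy}

Let $\cN=(\cN_v)$ be a family of subspaces $\cN_v\subset H^1(G_v,\g)$, equal to $H^1_{nr}$ for almost all $v$. Its Selmer group $H^1_{\cN}$ is the kernel of
\[\res_{\cN}:H^1(G_\Q,\g)\longrightarrow\bigoplus_vH^1(G_v,\g)/\cN_v.\]
The annihilators $\cN_v^\perp$ define $H^1_{\cN^\perp}\subset H^1(G_\Q,\g^*)$ in the same way. Both groups are finite. We use Poitou--Tate duality and Wiles' formula \cite[(8.6.7), (8.6.10), (8.7.9)]{NSW} in the following form.
\begin{enumerate}
\item[(D1)] The kernel of $H^2(G_\Q,\g)\to\prod_vH^2(G_v,\g)$ is dual to the kernel of $H^1(G_\Q,\g^*)\to\prod_vH^1(G_v,\g^*)$.
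\item[(D2)] An element $(z_v)$ is in the image of $\res_{\cN}$ if and only if $\sum_v\langle z_v,\psi\rangle_v=0$ for all $\psi\in H^1_{\cN^\perp}$.
\item[(D3)] With $G_\infty$ generated by complex conjugation, $\dim H^1_{\cN}-\dim H^1_{\cN^\perp}$ equals
\[h^0(G_\Q,\g)-h^0(G_\Q,\g^*)-h^0(G_\infty,\g)+\sum_v\bigl(\dim\cN_v-h^0(G_v,\g)\bigr).\]
\end{enumerate}

\begin{Def}
A \emph{local condition} at $v$ consists of a nonempty set $\cC_v$ of lifts of $\br|_{G_v}$ to $W$, closed under strict equivalence, and a subspace $\cN_v\subset H^1(G_v,\g)$. A lift modulo $p^m$ \emph{satisfies} $\cC_v$ if it is the reduction of a member of $\cC_v$. We require that, for every $m\geq2$, the lifts modulo $p^{m+1}$ that satisfy $\cC_v$ be stable under twisting by cocycles with class in $\cN_v$.
\end{Def}

At $v\notin S$, the unramified lifts and $H^1_{nr}$ form the \emph{unramified condition}, for which $\dim\cN_v=h^0(G_v,\g)$.

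At $v\in S\setminus\{p\}$ we take the $W$-points and the tangent space of the condition in hypothesis \eqref{local}. Recall that a deformation condition is a subfunctor of the deformation functor that contains $\br|_{G_v}$ and is closed under fibre products and inverse limits. It is liftable if its points lift along small extensions, and then its points over $W/p^m$ lift to $W$. Stability under twisting follows by applying the ring map
\[W/p^{m+1}\times_{\F_q}\F_q[\epsilon]/(\epsilon^2)\longrightarrow W/p^{m+1},\qquad(a,\bar a+b\epsilon)\longmapsto a+p^mb.\]
At $p$ we use the following standard fact; compare \cite[Proposition 4.4]{Pat}.

\begin{Lemma}\label{ordinary}
The ordinary lifts of weight $\delta$ form a local condition $\cC_p$ with $\dim\cN_p\ge h^0(G_p,\g)+\dim\fn$.
\end{Lemma}

\begin{proof}
The Tate dual of $\fn$ is $(\g/\fb)(\bar\chi)$, so $H^2(G_p,\fn)=0$ by hypothesis \eqref{reg}. The diagonal part of a triangular lift modulo $p^m$ is $\delta$ times an unramified homomorphism of similitude $1$, and the latter lifts to $W$. Once the diagonal part has been lifted, the successive obstructions lie in $H^2(G_p,\fn)$. Hence every triangular lift, including $\br|_{G_p}$ itself, comes from one over $W$.

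Triangular lifts are stable under twisting by the $\fb$-valued cocycles that are unramified modulo $\fn$. Since $\Hom(G_p,\F_q)$ has dimension $2$ and contains the unramified line, their classes have codimension at most $n$ in $H^1(G_p,\fb)$. Let $\cN_p$ be their image in $H^1(G_p,\g)$. By hypothesis \eqref{reg}, the inclusion $\fb\subset\g$ is bijective on $H^0$ and injective on $H^1$. The local Euler characteristic formula gives $h^1(G_p,\fb)\ge h^0(G_p,\fb)+\dim\fb$, and $\dim\fb=n+\dim\fn$.
\end{proof}

\begin{Prop}\label{lifting}
Let a local condition be given at every prime, the unramified one at almost all. Assume that $\res_{\cN}$ is surjective and that $H^2(G_\Q,\g)\to\prod_vH^2(G_v,\g)$ is injective. Then a lift $\rho_2$ of $\br$ modulo $p^2$ that satisfies every $\cC_v$ extends to a lift $\rho:G_\Q\to\GSp_{2n}(W)$ whose reductions all satisfy every $\cC_v$.
\end{Prop}

\begin{proof}
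Let $m\ge2$, and let $\rho_m$ be a lift modulo $p^m$ whose restriction to each $G_v$ is the reduction of some $\varrho_v\in\cC_v$. Its obstruction vanishes locally, so $\rho_m$ extends to a lift $r$ of $G_\Q$ modulo $p^{m+1}$. Write $\varrho_v\equiv(1+p^mz_v)r|_{G_v}$. Almost all $z_v$ are unramified, since $r$ has finite image. Choose a global cocycle $h$ such that $h|_{G_v}-z_v$ has class in $\cN_v$ for all $v$, and put $\rho_{m+1}=(1+p^mh)r$. On $G_v$ this is the twist of $\varrho_v$ by $h-z_v$, so it satisfies $\cC_v$. Now pass to the limit.
\end{proof}

\section{Preliminaries}

Filter $\g$ by the height of the roots. The graded pieces are sums of modules $\F_q(\sigma_\lambda)$, in which every root occurs once and $\lambda=0$ occurs $n$ times. The group $U$ has a similar filtration, involving the positive roots. By hypothesis \eqref{span}, $\F_q(\sigma_\lambda)$ is simple with endomorphism ring $\F_q$ when $\lambda\in\Phi$. Moreover $\F_q(\sigma)\otimes_{\F_p}\F_q$ is the sum of the Galois conjugates of $\sigma$. So hypothesis \eqref{distinct} has two consequences.
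\begin{enumerate}
\item[(F1)] No two of the $\F_q(\sigma_\lambda)$, $\lambda\in\Phi\cup\{0\}$, share a composition factor.
\item[(F2)] The modules $\g$ and $\g^*$ share no composition factor. Since $\F_p$ is a factor of $\g$, it follows that $H^0(G_\Q,\g^*)=0$.
\end{enumerate}

\begin{Lemma}\label{socle}
\leavevmode
\begin{enumerate}
\item[(a)] Every nonzero submodule of $\g$ contains $\fs$. In particular $H^0(G_\Q,\g)=0$.
\item[(b)] The element $N$ generates the module $\g$.
\item[(c)] Every endomorphism of the module $\g$ is a scalar in $\F_q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map sending $F$ to $x\mapsto x^tJFx$ is a $U$-equivariant bijection from $\g$ to the quadratic forms on $V$. The $(n+1)$-st column of \eqref{borel} shows that the orbit $Ue$ is the whole affine hyperplane $x_{n+1}=1$. A $U$-invariant form is constant there and, as $q>2$, is a multiple of $x_{n+1}^2$. Thus $\g^U=\fs$. A nonzero submodule is $U$-stable by hypothesis \eqref{big}, so it has a nonzero vector fixed by the $p$-group $U$. As $\fs$ is simple and nontrivial, (a) follows.

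The orthogonal complement of the submodule generated by $N$ is a submodule. By \eqref{traces} it does not contain $\fs$, so it is zero. This proves (b).

An endomorphism $\alpha$ preserves $\g^U=\fs$, and acts there by some $a\in\F_q$. The image of $\alpha-a$ is a quotient of $\g/\fs$, so by (F1) it does not contain $\fs$. Hence $\alpha=a$.
\end{proof}

\begin{Lemma}\label{vanish}
\leavevmode
\begin{enumerate}
\item[(a)] $H^1(\Gamma,\g)=0$, and $\eta:G_K\to\F_p$ is surjective.
\item[(b)] Let $u:G_K\to\g^d$ be equivariant, where $d\ge0$, and let $E$ be the fixed field of the kernel of $(u,\eta)$. Then $H^1(\Gal(E/\Q),\g^*)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If a finite group $\Gamma'$ has a normal Sylow $p$-subgroup $P$ that acts trivially on an $\F_p[\Gamma']$-module $M$, then inflation-restriction gives
\begin{equation}\label{sylow}
H^1(\Gamma',M)=\Hom(P,M)^{\Gamma'}.
\end{equation}

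(a) The group $\Gamma\subset B(\F_q)\times\F_p^\times$ has the normal Sylow $p$-subgroup $U$. The abelianization of $U$ is the sum of the $\F_q(\sigma_\lambda)$ over the $n$ simple roots. Indeed, every other positive root is a sum of two positive roots, with structure constant $\pm1$ or $\pm2$. Its root group therefore lies in $[U,U]$, by the commutator formula and descending induction on height.

By \eqref{sylow} and (F1), $h^1(\Gamma,\F_q(\sigma_\lambda))$ is $1$ if $\lambda$ is simple and $0$ for all other $\lambda\in\Phi\cup\{0\}$. The case $\lambda=0$ shows that $\Gamma$ has no quotient of order $p$. So $\mu_{p^2}\not\subset K$, and $\eta$ is surjective. We also get $H^1(\Gamma,\g/\fn)=0$ and $h^1(\Gamma,\fn)\le n$. In the exact sequence
\[0\to H^0(\Gamma,\g/\fn)\to H^1(\Gamma,\fn)\to H^1(\Gamma,\g)\to0\]
the first group contains $\fb/\fn$, which has dimension $n$. Hence the last group is zero.

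(b) The Sylow $p$-subgroup $P$ of $\Gal(E/\Q)$ is normal, and is an extension of $U$ by a submodule of $\g^d\oplus\F_p$. It therefore has a filtration by normal subgroups of $\Gal(E/\Q)$ whose graded pieces are composition factors of $\g$. By (F2), it has no nonzero equivariant homomorphism to a composition factor $M$ of $\g^*$. By \eqref{sylow}, $H^1(\Gal(E/\Q),M)=0$ for all such $M$, and the claim follows.
\end{proof}

\begin{Cor}\label{sha}
The map $H^2(G_\Q,\g)\to\prod_vH^2(G_v,\g)$ is injective.
\end{Cor}

\begin{proof}
A locally trivial class in $H^1(G_\Q,\g^*)$ vanishes on $G_K$ by the Chebotarev density theorem, so it is zero by Lemma \ref{vanish}(b) with $d=0$. Apply (D1).
\end{proof}

\section{Local Conditions at Auxiliary Primes}

\begin{Def}
In this note a \emph{trivial prime} is a prime $v\notin S$ that splits completely in $K$ and satisfies $v\equiv1+2p\pmod{p^2}$. It comes with a choice of $G_v$, of an arithmetic Frobenius $\phi_v\in G_v$, and of an inertia element $\tau_v$ generating the pro-$p$ part of tame inertia.
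\end{Def}

The maximal pro-$p$ quotient of $G_v$ is generated by $\phi_v$ and $\tau_v$, with the single relation $\phi_v\tau_v\phi_v^{-1}=\tau_v^v$. We identify $a\in H^1(G_v,\g)=\Hom(G_v,\g)$ with the pair $(a(\phi_v),a(\tau_v))$, which can be any element of $\g\oplus\g$.

Suppose that $s\in\Sp_{2n}(W)$ satisfies
\begin{equation}\label{frob}
se=v^{1/2}e,\qquad s\equiv1+pH\pmod{p^2}.
\end{equation}
Such matrices exist: take $\left(\begin{smallmatrix}v^{-1/2}&0\\p&v^{1/2}\end{smallmatrix}\right)$ in the coordinates $x_1,x_{n+1}$ and the identity in the others. Since $Nx=(x^tJe)e$, we have $sNs^{-1}=vN$. Also $N^2=0$. So for every $t\in W$ there is a lift $\varrho_{s,t}$ of the trivial representation $\br|_{G_v}$ given by
\[\phi_v\longmapsto\kappa(\phi_v)^{1/2}s,\qquad\tau_v\longmapsto1+ptN.\]

\begin{Def}
For $y\in\F_q$, let $\cC_v^y$ be the set of lifts strictly equivalent to some $\varrho_{s,t}$ in which $s$ satisfies \eqref{frob} and $t$ reduces to $y$. Put
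\[\cN_v^y=\bigl\{\,([Y,H]+Z,\ y[Y,N]+bN)\ :\ Y,Z\in\g,\ Ze=0,\ b\in\F_q\bigr\}.\]
\end{Def}

A lift modulo $p^2$ with logarithm $R$ satisfies $\cC_v^y$ exactly when $R(\phi_v)=H$ and $R(\tau_v)=yN$.

\begin{Lemma}\label{trivial}
The pair $(\cC_v^y,\cN_v^y)$ is a local condition, and $\dim\cN_v^y\ge h^0(G_v,\g)$. Every $a\in\cN_v^0$ satisfies $\tr(Ha(\phi_v))=0$ and $a(\tau_v)\in\F_qN$.
\end{Lemma}

\begin{proof}
Let $m\ge2$. It is enough to realize the twists of $\varrho_{s,t}$ modulo $p^{m+1}$. Lift $Y,Z$ to $\mathfrak{sp}_{2n}(W)$, keeping $Ze=0$, and lift $b$ to $W$. For $F\in p\,\mathfrak{sp}_{2n}(W)$, the Cayley transform $\gamma(F)=(1+F/2)(1-F/2)^{-1}$ is symplectic and fixes the kernel of $F$. Replacing $(s,t)$ by $(\gamma(p^mZ)s,\ t+p^{m-1}b)$ keeps us in $\cC_v^y$, and twists by $(Z,bN)$. Next, for any matrix $A$ over $W$,
\[\gamma(p^{m-1}Y)\,(1+pA)\,\gamma(p^{m-1}Y)^{-1}\equiv(1+p^m[Y,A])(1+pA)\pmod{p^{m+1}}.\]
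So conjugation by $\gamma(p^{m-1}Y)$, which is a strict equivalence, twists by $([Y,H],y[Y,N])$. This proves the first assertion.

Since $\g e=V$ and $[Y,H]e=(1-H)Ye$, the elements $[Y,H]+Z$ are exactly those $F\in\g$ for which $Fe$ lies in
\[(1-H)V=\{x\in V: x_1+2x_{n+1}=0\}.\]
As $\tr(HF)=F_{1,n+1}+2F_{n+1,n+1}$, they form the hyperplane $\tr(HF)=0$. Thus $\cN_v^y$ projects onto this hyperplane and contains $(0,N)$. Its dimension is at least $\dim\g=h^0(G_v,\g)$, and the last assertion is now clear.
\end{proof}

The next proposition is the source of all our trivial primes.

\begin{Prop}\label{oneprime}
Let $T\supset S$ be a finite set of primes, and let $z_w\in H^1(G_w,\g)$ for $w\in T$. Let $u:G_K\to\g^d$ be equivariant, and let $g\in G_K$ satisfy $\eta(g)=2$. Then there are a trivial prime $v\notin T$ and a class $h\in H^1(G_{\Q,T\cup\{v\}},\g)$ such that
\[u(\phi_v)=u(g),\qquad u(\tau_v)=0,\qquad h(\tau_v)=N,\qquad h|_{G_w}=z_w\ \text{ for }w\in T.\]
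\end{Prop}

\begin{proof}
Let $E$ be as in Lemma \ref{vanish}(b), and let $\Psi$ be the finite group $H^1(G_{\Q,T},\g^*)$. The homomorphism
\[G_K\longrightarrow\Hom(\Psi,\F_p),\qquad x\longmapsto\bigl(\psi\mapsto(N,\psi(x))\bigr)\]
is surjective already on $G_E$. For otherwise $N$ is orthogonal to $\psi(G_E)$ for some $\psi\neq0$. The annihilator of $\psi(G_E)$ is a submodule of $\g$, and $N$ generates $\g$, so $\psi(G_E)=0$. This contradicts Lemma \ref{vanish}(b). Hence some $x$ in the coset $gG_E$ satisfies
\begin{equation}\label{balance}
(N,\psi(x))+\sum_{w\in T}\langle z_w,\psi\rangle_w=0\qquad\text{for all }\psi\in\Psi.
\end{equation}
The classes in $\Psi$ cut out a finite extension $E'$ of $E$, which is Galois over $\Q$. By the Chebotarev density theorem, there is a prime $v\notin T$, unramified in $E'$, with a Frobenius $\phi_v$ that acts on $E'$ as $x$ does. It is a trivial prime, with $u(\phi_v)=u(g)$ and $u(\tau_v)=0$.

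The Tate pairing between the planes $H^1(G_v,\F_p)$ and $H^1(G_v,\mu_p)$ is perfect, and the unramified lines annihilate each other. As $G_v$ acts trivially on $\g$ and $\g^*$, we may replace $\tau_v$ by a power prime to $p$ so that
\[\langle a,\psi\rangle_v=(a(\tau_v),\psi(\phi_v))\qquad\text{for all }a\in H^1(G_v,\g),\ \psi\in\Psi.\]
With $z_v=(0,N)\in H^1(G_v,\g)$, equation \eqref{balance} says that $(z_w)_{w\in T\cup\{v\}}$ annihilates $\Psi$. Now $\Psi$ is the dual Selmer group of the family that is $0$ at the primes of $T$ and $H^1_{nr}$ elsewhere. Applying (D2) to this family gives $h$.
\end{proof}

\section{Lifting to mod $p^2$}

Proposition \ref{oneprime} gives no control over $h(\phi_v)$. We get around this by averaging two classes.

\begin{Prop}\label{modp2}
There are a set $X_0$ of two trivial primes and a lift $\rho_2$ of $\br$ modulo $p^2$, unramified outside $S\cup X_0$, that satisfies $\cC_w$ for $w\in S$ and $\cC_v^{1/2}$ for $v\in X_0$.
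\end{Prop}

\begin{proof}
The representation $\br$ lifts locally everywhere, so by Corollary \ref{sha} it has a lift $r$ to $G_\Q$ modulo $p^2$. Let $T\supset S$ be a finite set outside which $r$ is unramified. For $w\in T$, choose $z_w\in H^1(G_w,\g)$ such that the twist of $r|_{G_w}$ by $z_w$ satisfies $\cC_w$ if $w\in S$, and is unramified if $w\notin S$.

We construct distinct trivial primes $v_1,v_2,\ldots\notin T$, with generators $\phi_j,\tau_j$, and cocycles $h_1,h_2,\ldots$. Let $R_j$ be the logarithm of $(1+ph_j)r$, and put $A_j=R_j(\phi_j)$. We require that
\begin{enumerate}
\item[(i)] $h_j$ is unramified outside $T\cup\{v_j\}$, has class $z_w$ at each $w\in T$, and $R_j(\tau_j)=N$;
\item[(ii)] $R_i(\phi_j)=R_j(\phi_i)=2H-A_i$ whenever $i<j$.
\end{enumerate}
Suppose that the terms before the $j$-th have been chosen, and put $u=(R_1,\dots,R_{j-1})$. By (i), the value of $(u,\eta)$ at $\tau_i$ is $N$ in the $i$-th place and $0$ elsewhere. Since $N$ generates $\g$ and $\eta$ is surjective, $(u,\eta)$ maps $G_K$ onto $\g^{j-1}\oplus\F_p$. Choose $g\in G_K$ with $\eta(g)=2$ and $R_i(g)=2H-A_i$ for all $i<j$. For $i<j$, let $z_{v_i}$ be the unramified class that changes the logarithm of $r$ at $\phi_i$ to $2H-A_i$. Proposition \ref{oneprime}, applied to $T\cup\{v_1,\dots,v_{j-1}\}$, gives $v_j$ and $h_j$ satisfying (i) and (ii).

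As $\g$ is finite, $A_i=A_j$ for some $i<j$. Put
\[X_0=\{v_i,v_j\},\qquad\rho_2=\Bigl(1+p\,\frac{h_i+h_j}{2}\Bigr)r.\]
By (i), $\rho_2$ has the required properties away from $X_0$. Its logarithm $R=(R_i+R_j)/2$ takes the value $N/2$ at $\tau_i$ and $\tau_j$. By (ii),
\[R(\phi_i)=\frac{A_i+(2H-A_i)}2=H,\qquad R(\phi_j)=\frac{(2H-A_i)+A_j}2=H.\qedhere\]
\end{proof}

\section{Shrinking the Selmer Group}

Fix $X_0$ and $\rho_2$ as in Proposition \ref{modp2}, and let $R$ be the logarithm of $\rho_2$. The map
\begin{equation}\label{onto}
(R,\eta):G_K\longrightarrow\g\oplus\F_p
\end{equation}
is surjective, because $\eta$ is surjective and the image contains $(N/2,0)$.

\begin{Lemma}\label{detect}
For every nonzero $f\in H^1(G_\Q,\g)$ there is $g\in G_K$ with $R(g)=H$, $\eta(g)=2$ and $\tr(Hf(g))\ne0$.
\end{Lemma}

\begin{proof}
Let $G_0$ be the kernel of \eqref{onto}. If there is no such $g$, the homomorphism $g\mapsto\tr(Hf(g))$ vanishes on a coset of $G_0$, and hence on $G_0$. By \eqref{traces} the submodule $f(G_0)$ does not contain $\fs$, so it is zero. Thus $f|_{G_K}$ factors through a map of modules $\g\oplus\F_p\to\g$. By Lemma \ref{socle}(a) and (c), $f|_{G_K}=aR$ for some $a\in\F_q$. On our coset this gives $0=a\tr(H^2)=2a$. So $f|_{G_K}=0$, contrary to Lemma \ref{vanish}(a).
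\end{proof}

Call a finite set $X\supset X_0$ of trivial primes \emph{allowed} if $\rho_2$ satisfies $\cC_v^0$ for all $v\in X\setminus X_0$. To such a set we attach the following local conditions: those of Section \ref{strategy} on $S$, the conditions $\cC_v^{1/2}$ on $X_0$ and $\cC_v^0$ on $X\setminus X_0$, and the unramified condition elsewhere. The lift $\rho_2$ satisfies all of them. Let $\cN(X)$ be the corresponding family of subspaces. By (D3), together with (F2), hypothesis \eqref{odd} and Lemmas \ref{ordinary} and \ref{trivial},
\begin{equation}\label{count}
\dim H^1_{\cN(X)}\ \ge\ \dim H^1_{\cN(X)^\perp}.
\end{equation}

\begin{Prop}\label{selmer}
There is an allowed set $X$ for which $\res_{\cN(X)}$ is surjective.
\end{Prop}

\begin{proof}
Choose an allowed set $X$ whose Selmer group is as small as possible, and write $\cN=\cN(X)$. Suppose that $z=(z_w)$ is not in the image of $\res_{\cN}$. Then $H^1_{\cN^\perp}\ne0$ by (D2), so by \eqref{count} there is a nonzero $f\in H^1_{\cN}$. Take $g$ as in Lemma \ref{detect}, and a finite set $T\supset S\cup X$ containing the support of $z$. Apply Proposition \ref{oneprime} to $u=(R,f|_{G_K})$, to $g$, and to representatives of the $z_w$. We obtain a prime $v$ and a class $h$. Since $R(\phi_v)=H$ and $R(\tau_v)=0$, the set $X'=X\cup\{v\}$ is allowed.

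Let $f'\in H^1_{\cN(X')}$, so that $f'(\tau_v)=bN$ for some $b\in\F_q$. Then $bh-f'$ is unramified at $v$, and
\[\res_{\cN}(bh-f')=bz.\]
The choice of $z$ forces $b=0$, and so $f'\in H^1_{\cN}$. Thus $H^1_{\cN(X')}\subset H^1_{\cN}$. But $f\notin H^1_{\cN(X')}$ by Lemma \ref{trivial}, because $\tr(Hf(\phi_v))\ne0$. This contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ as in Proposition \ref{selmer}. By Corollary \ref{sha} and Proposition \ref{lifting}, $\rho_2$ extends to a lift $\rho$ over $W$, with similitude character $\kappa$, whose reductions satisfy all the local conditions attached to $X$. In particular $\rho$ is unramified outside $S\cup X$. It satisfies the deformation conditions on $S\setminus\{p\}$, since these are closed under inverse limits. The elements of the compact group $\ker(\GSp_{2n}(W)\to\GSp_{2n}(\F_q))$ that make $\rho|_{G_p}$ triangular modulo $p^m$ form a decreasing sequence of nonempty closed sets. Their intersection is nonempty, so $\rho$ is ordinary of weight $\delta$.

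Finally, let $\mathcal O$ be the ring of integers of a finite extension of $W[1/p]$. A $\rho$-stable subspace of $\mathcal O[1/p]^{2n}$ meets $\mathcal O^{2n}$ in a direct summand, which is stable under the integral matrices $(\kappa(g)^{-1/2}\rho(g)-1)/p$ for $g\in G_K$. The reduction of this summand is stable under $R(G_K)=\g$, so it is zero or the whole space, by Section \ref{notation}. Hence $\rho$ is absolutely irreducible.
\end{proof}

\end{document}
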